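\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sh}{sh}

\title[Skew Howe duality without hook formulas]
{Skew Howe duality and rectangular\\ Young tableaux without hook formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panova and \'Sniady proved that a random irreducible component of the
$\GL_m\times\GL_n$-module $\Lambda^p(\C^m\otimes\C^n)$ is distributed like the
shape filled by the $p$ smallest entries of a random standard tableau on the
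$m\times n$ rectangle. We prove this by expanding the polynomial
$\prod_i(1+x_i)^n$ in two ways: as the character of the exterior algebra, and by
Taylor's formula. The proof uses no dimension formula and no complementary
diagrams. An independent variant obtains the same expansion from Pieri's rule
and Schur's lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix integers $m,n\geq1$ and $0\leq p\leq mn$, and let $n^m$ be the rectangle with
$m$ rows of length $n$. Skew Howe duality \cite[Theorem 4.1.1]{Howe} is the
isomorphism of $\GL_m\times\GL_n$-modules
\begin{equation}
\label{eq:howe}
\Lambda^p(\C^m\otimes\C^n)\cong
\bigoplus_{\lambda\subseteq n^m,\ |\lambda|=p}
S^{\lambda}\C^m\otimes S^{\lambda'}\C^n .
\end{equation}
Here $S^\lambda\C^m$ is the irreducible $\GL_m$-module of highest weight
$\lambda$, and $\lambda'$ is the transposed diagram. Panova and \'Sniady
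\cite{PS} found that the dimensions of the summands are proportional to certain
numbers of standard Young tableaux of shape $n^m$. Our question is this.
\begin{quotation}
\emph{Can one see this proportionality without computing either the dimensions
or the numbers of tableaux?}
\end{quotation}

\subsection{Motivations: the known proofs}
There are two proofs in \cite{PS}. The first is the simplest earlier proof that
we know. It evaluates all terms by the hook-length formula and the hook-content
formula, replaces $\lambda'$ by its complement in the rectangle, and matches
contents box by box. An equivalent identity for hook products had been used by
Stanley \cite{Stanley}; see also Borodin and Olshanski \cite[Section 5]{BO}, who
relate the tableau side to the Krawtchouk ensemble. The second proof in
\cite{PS} uses Schur--Weyl duality, characters of modules over the center of the
symmetric group algebra, and an induction on $p$ involving a Jucys--Murphy
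element.

\subsection{The main result}
Our contribution is a shorter route to the theorem of \cite{PS}. The theorem has
two equivalent versions, and we give a direct argument for each.
\begin{itemize}
\item Theorem~\ref{theo:enum} is proved in Section~\ref{sec:enum}. Apart from
\eqref{eq:howe}, the only input is Weyl's expression for a character as a
quotient of two determinants. We differentiate these determinants and never
evaluate them.
\item Theorem~\ref{theo:prob} is proved in Section~\ref{sec:prob}, where Pieri's
rule for one box and Schur's lemma take the place of the determinants.
\end{itemize}
Either section alone proves both versions in full, so a reader who wants only
the shortest proof can stop after Section~\ref{sec:enum}.

\subsection{The main result: the enumerative version}
Write $f^{\nu/\lambda}$ for the number of standard tableaux of shape
$\nu/\lambda$, that is, the number of ways to go from $\nu$ to $\lambda$ through
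Young diagrams by removing one box at a time. Put $f^\nu=f^{\nu/\emptyset}$.

\begin{theorem}[\cite{PS}]
\label{theo:enum}
If $\lambda\subseteq n^m$ and $|\lambda|=p$, then
\begin{equation}
\label{eq:main}
\frac{\dim(S^\lambda\C^m)\,\dim(S^{\lambda'}\C^n)}
     {\dim\Lambda^p(\C^m\otimes\C^n)}
=\frac{f^\lambda f^{n^m/\lambda}}{f^{n^m}} .
\end{equation}
\end{theorem}

\subsection{The main result: the probabilistic version}
\label{sec:equivalence}
Let $V^\nu$ be the irreducible module of the symmetric group $\Sym{|\nu|}$
indexed by $\nu$.

\begin{theorem}[\cite{PS}]
\label{theo:prob}
The following random Young diagrams have the same law:
\begin{enumerate}
\item[(a)] the first member of the pair $(\lambda,\lambda')$ that labels a random
irreducible component of $\Lambda^p(\C^m\otimes\C^n)$;
\item[(b)] the shape filled by $1,\dots,p$ in a uniformly random standard tableau
of shape $n^m$;
\item[(c)] the label of a random irreducible component of $V^{n^m}$ restricted
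from $\Sym{mn}$ to $\Sym{p}$.
\end{enumerate}
\end{theorem}

A \emph{random irreducible component} of a module is an isomorphism type drawn
with probability proportional to the dimension of its isotypic subspace.

By \eqref{eq:howe}, the left side of \eqref{eq:main} is the probability of
$\lambda$ in (a). The right side is its probability in (b), as one sees by cutting
the tableau into the entries $\leq p$ and the entries $>p$. It is also the
probability in (c). Indeed, Young's branching rule \cite[Theorem 2.8.3]{Sagan}
says that $V^\nu$ restricted to $\Sym{|\nu|-1}$ is the direct sum of the $V^\mu$
with $\mu$ obtained from $\nu$ by removing a box. Hence $V^\lambda$ has dimension
$f^\lambda$ and occurs $f^{n^m/\lambda}$ times in $V^{n^m}$. The two theorems are
therefore equivalent.

\subsection{Earlier appearances of the ingredients}
Section~\ref{sec:enum} passes through the binomial formula \eqref{eq:binomial} for
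Schur polynomials. We prove it from scratch, but it is not new. It goes back to
Lascoux, see \cite[I.3, Example 10]{Macdonald}, and its connection with skew
tableaux is in the work of Okounkov and Olshanski
\cite[Theorems 5.1 and 8.1]{OO}. Deriving it from Taylor's formula is also known.
The closest account is that of Libman and Orelowitz
\cite[Claim 3.2 and Corollary 3.3]{LO}, who obtain products of contents and then
convert them by the two hook formulas.

We add two observations. Theorem~\ref{theo:enum} is exactly the rectangular case
of the binomial formula. Moreover, the hook formulas can be left out, because the
constant term of the Taylor expansion supplies the only normalization needed.

Section~\ref{sec:prob} shares with the second proof in \cite{PS} the idea of
descending from the top degree $mn$. Its use of Schur's lemma is familiar from
quantum information theory; compare the partial traces of Werner states in
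\cite[Lemma III.4]{CKMR}.

\subsection{Application: Landsberg's problem}
The theorem arose from a question of Landsberg, quoted in \cite{PS}, about which
summands dominate \eqref{eq:howe} asymptotically. As explained there, it makes
the limit shape theorems of Biane \cite{Biane} and of Pittel and Romik \cite{PR}
applicable to that question.

\section{Proof of Theorem~\ref{theo:enum}}
\label{sec:enum}

From now on all diagrams other than $\lambda'$ have at most $m$ rows. Let
$x=(x_1,\dots,x_m)$ and $1+x=(1+x_1,\dots,1+x_m)$. By Weyl's character formula
\cite[Theorem 6.3 and Appendix A]{FH}, the trace of $\diag(x)$ on $S^\lambda\C^m$
is the Schur polynomial
\[
s_\lambda(x)=\det\big[x_i^{\lambda_j+m-j}\big]\Big/\det\big[x_i^{m-j}\big],
\qquad 1\leq i,j\leq m .
\]
These polynomials are linearly independent, and $s_\lambda$ is homogeneous of
degree $|\lambda|$. Put $\chi_\lambda=s_\lambda/\dim S^\lambda\C^m$, so that
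$\chi_\lambda(1,\dots,1)=1$.

On $\C^m\otimes\C^n$ the operator $\diag(x)\otimes1$ has the eigenvalues $x_i$,
each repeated $n$ times. Taking its trace in \eqref{eq:howe} and summing over $p$
gives our first expansion:
\begin{equation}
\label{eq:first}
\prod_{i=1}^m(1+x_i)^n=\sum_{\lambda\subseteq n^m}
\dim(S^\lambda\C^m)\,\dim(S^{\lambda'}\C^n)\ \chi_\lambda(x).
\end{equation}

For the second expansion we rescale the columns of the determinants:
\[
A_\lambda(x)=\det\left[\frac{x_i^{\lambda_j+m-j}}{(\lambda_j+m-j)!}\right],
\qquad t_\lambda=\frac{A_\lambda}{A_\emptyset}.
\]
Thus $t_\lambda$ is a constant multiple of $\chi_\lambda$, and $t_\emptyset=1$.

\begin{claim}
\label{claim:taylor}
For every diagram $\nu$,
\begin{equation}
\label{eq:taylor}
t_\nu(1+x)=\sum_{\lambda\subseteq\nu}
\frac{f^{\nu/\lambda}}{(|\nu|-|\lambda|)!}\ t_\lambda(x).
\end{equation}
\end{claim}

\begin{proof}
Apply the derivation $D=\partial/\partial x_1+\dots+\partial/\partial x_m$ to
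$A_\nu$ column by column, and put $\nu_{m+1}=0$. If $\nu_j>\nu_{j+1}$, then
differentiating column $j$ gives $A_\lambda$, where $\lambda$ is $\nu$ without the
last box of row $j$. If $\nu_j=\nu_{j+1}$, it gives $0$: the new column equals
column $j+1$ when $j<m$, and is zero when $j=m$. So $D$ removes one box in all
possible ways. By Taylor's formula,
\[
A_\nu(1+x)=\sum_{k\geq0}\frac{D^kA_\nu(x)}{k!}
=\sum_{\lambda\subseteq\nu}
\frac{f^{\nu/\lambda}}{(|\nu|-|\lambda|)!}\ A_\lambda(x).
\]
Now divide by the special case $A_\emptyset(1+x)=A_\emptyset(x)$.
\end{proof}

Set $x=0$ in \eqref{eq:taylor}. By homogeneity only $\lambda=\emptyset$
contributes, so $t_\nu(1,\dots,1)=f^\nu/|\nu|!$. Hence
$t_\nu=(f^\nu/|\nu|!)\,\chi_\nu$ for every $\nu$. Substituting this on both sides
of \eqref{eq:taylor}, we get
\begin{equation}
\label{eq:binomial}
\chi_\nu(1+x)=\sum_{\lambda\subseteq\nu}
\binom{|\nu|}{|\lambda|}\frac{f^\lambda f^{\nu/\lambda}}{f^\nu}\ \chi_\lambda(x).
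\end{equation}

Take $\nu=n^m$. Pulling $x_i^n$ out of row $i$ in Weyl's formula shows that
$\chi_{n^m}(x)=(x_1\cdots x_m)^n$. So \eqref{eq:first} and \eqref{eq:binomial}
have the same left side, and the coefficients of $\chi_\lambda$ must agree. For
$|\lambda|=p$ this reads
\[
\dim(S^\lambda\C^m)\,\dim(S^{\lambda'}\C^n)
=\binom{mn}{p}\frac{f^\lambda f^{n^m/\lambda}}{f^{n^m}} .
\]
Since $\dim\Lambda^p(\C^m\otimes\C^n)=\binom{mn}{p}$, Theorem~\ref{theo:enum} is
proved, and with it Theorem~\ref{theo:prob}. \qed

\section{Proof of Theorem~\ref{theo:prob}}
\label{sec:prob}

\subsection{Sketch of the proof}
Put $N=mn$. Each standard tableau of shape $n^m$ gives a unit vector in
$(\C^m)^{\otimes N}$ on which $g\in\GL_m$ acts by $(\det g)^n$. If $g$ acts on the
first $p$ factors only, the matrix coefficient of this vector is the normalized
character of the shape filled by $1,\dots,p$. It remains to multiply out
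$(1+zg)^{\otimes N}$ and average over the tableaux.

We write $\chi_\lambda(g)$ for the trace of $g$ on $S^\lambda\C^m$ divided by the
dimension. The results of Section~\ref{sec:enum} are not used.

\subsection{Tableaux as vectors}
Give $H_k=(\C^m)^{\otimes k}$ its standard inner product, linear in the first
argument. Pieri's rule \cite[Section 6.1]{FH} states that
$S^\lambda\C^m\otimes\C^m$ is the direct sum of the $S^\mu\C^m$ with $\mu$
obtained from $\lambda$ by adding a box. The summands remain irreducible and
pairwise non-isomorphic under the unitary group $U(m)$, so they are orthogonal.
Iterating gives orthogonal decompositions
\[
H_k=\bigoplus_T E_T,\qquad E_T\cong S^{\sh T}\C^m,\qquad
E_T\subseteq E_{T|p}\otimes H_{k-p}\quad(p\leq k).
\]
Here $T$ runs over the standard tableaux with $k$ boxes and at most $m$ rows,
$\sh T$ is the shape of $T$, and $T|p$ is the part of $T$ with entries $\leq p$.

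If $\sh T=n^m$, then $E_T$ is a line on which $g$ acts by $(\det g)^n$. Choose a
unit vector $v_T$ in it. These vectors form an orthonormal basis of the isotypic
subspace
\[
I=\{v\in H_N:\ g^{\otimes N}v=(\det g)^n\,v\ \text{ for all }g\in\GL_m\}.
\]

\begin{lemma}
\label{lem:schur}
If $\sh T=n^m$ and $g\in\GL_m$, then
\[
\big\langle(g^{\otimes p}\otimes1)\,v_T,\ v_T\big\rangle=\chi_{\sh(T|p)}(g).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the action of $\GL_m$ on $E=E_{T|p}$. Since
$v_T\in E\otimes H_{N-p}$, there is a unique $B\in\End E$ such that
\[
\big\langle(X\otimes1)\,v_T,\ v_T\big\rangle=\Tr(XB)
\qquad\text{for all }X\in\End E .
\]
For $u\in U(m)$, replacing $v_T$ by $u^{\otimes N}v_T$ replaces $B$ by
$\rho(u)B\rho(u)^{-1}$. But it only multiplies $v_T$ by a number of modulus one,
so $B$ does not change. By Schur's lemma $B$ is a scalar, and taking $X=1$ shows
that this scalar is $1/\dim E$. Now take $X=\rho(g)$.
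\end{proof}

\subsection{The character of the exterior power}
For $Y\in\End H_N$ put
\[
\varphi(Y)=\frac1{f^{n^m}}\sum_{\sh T=n^m}\langle Yv_T,v_T\rangle .
\]
Any other orthonormal basis of $I$ gives the same value. A permutation $\sigma$ of
the tensor factors is unitary and preserves $I$, so
$\varphi(\sigma^{-1}Y\sigma)=\varphi(Y)$. Hence, for $g\in\GL_m$ and small
$z\in\C$,
\[
\det(1+zg)^n=\varphi\big((1+zg)^{\otimes N}\big)
=\sum_{p=0}^{N}\binom Np z^p\,\varphi(g^{\otimes p}\otimes1).
\]
The left side is the determinant of $1+z\,g\otimes1$ on $\C^m\otimes\C^n$, so its
coefficient of $z^p$ is the trace of $g$ on $\Lambda^p(\C^m\otimes\C^n)$. Divide
this coefficient by $\binom Np$. By \eqref{eq:howe} and Lemma~\ref{lem:schur} we
obtain
\[
\sum_\lambda\mathbb P(\lambda)\,\chi_\lambda(g)
=\frac1{f^{n^m}}\sum_{\sh T=n^m}\chi_{\sh(T|p)}(g),
\]
where $\mathbb P$ is the law in (a). Irreducible characters are linearly
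independent, so the laws in (a) and (b) coincide. The laws in (b) and (c) were
identified in Section~\ref{sec:equivalence}. \qed

\section{Outlook}

Panova and \'Sniady also ask for a bijective proof of Theorem~\ref{theo:enum}.
Both arguments above end with the linear independence of characters, so they do
not provide one.

\end{document}
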